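# A Meinardus theorem on the closed unit disc, and uniform asymptotics for the trace of plane partitions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T_n(z)=\sum_{|\pi|=n}z^{\operatorname{tr}\pi}$, the sum being over plane partitions of $n$. By a theorem of Stanley,
$$P(z,q):=\prod_{m\ge1}(1-zq^m)^{-m}=\sum_{n\ge0}T_n(z)q^n .$$
Let $pp(n)=T_n(1)$, and let $pp(a,b,n)$ count the plane partitions of $n$ with trace $\equiv a \pmod b$.

**Previous results.**

- Wright [W] found the asymptotic expansion of $T_n(1)$.
- Boyer and Parry [BP] found the leading term of $T_n(z)$ inside the open unit disc, with relative error $O(n^{-1/3})$. Parry [P] treated general products $\prod(1-zq^m)^{-a_m}$, again for $|z|<1$.
- Bridges, Franke and Males [BFM, Theorem 1.1], using the method of [BFG], found the leading term of $T_n(z)$ at each *fixed root of unity*, without an error rate. They deduced a cosine law for $pp(a,b,n)-pp(a',b,n)$ with $b$ fixed.
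- Equidistribution of the trace for fixed $b$ is proved in [CCM], and a central limit theorem in [KM].

Section 5 of [BFM] poses two problems. The first is to extend Meinardus' theorem [M] to $\prod(1-zq^m)^{-a_m}$ at roots of unity $z$. The second is to treat partitions into $\ell$-th powers, where Ciolan [C] had settled $z=-1$. Recent extensions of Meinardus' theorem, such as [BBBF, OY], concern $z=1$.

**What is new.** We expand $T_n(z)$ to all orders, uniformly for $\delta\le|z|\le1$. This covers irrational angles, the phase transition on the circle, and the transitions near $z=\pm1$. We deduce the exact range of moduli in which the trace equidistributes. We also prove a general Meinardus theorem on the closed disc and apply it to $\ell$-th powers for every $\ell$. This answers both problems.

**Notation.** Powers and logarithms are principal, and $e(x)=e^{2\pi ix}$. A *sector* is a set $\{t\ne0:|\arg t|\le\vartheta\}$ with $\vartheta<\pi/2$. For $\alpha>0$ put
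$$\phi(v)=v+\frac{(1+v)^{-\alpha}-1}{\alpha}=\frac{\alpha+1}{2}v^2+\cdots,$$
$$d_j(A,t)=(-1)^j(2j-1)!!\;[v^{2j}]\ \frac{A(t(1+v))}{A(t)}\left(\frac{(\alpha+1)v^2}{2\phi(v)}\right)^{j+1/2}.$$
In particular $d_0=1$.

### 1.1 Plane partitions

Here $\alpha=2$. Let $G$ be the Barnes function. For $|\arg x|<\pi$ put
$$\mathcal B(x)=\tfrac12x^2\log x-\tfrac34x^2+\tfrac12x\log 2\pi+\zeta'(-1)-\log G(1+x),$$
where $\log G(1+x)$ is continued from $x>0$, and put $\mathcal B(0)=\zeta'(-1)$. Let $\psi(u)=\log\frac{1-e^{-u}}{u}$ be the branch on $|\operatorname{Im}u|<2\pi$ with $\psi(0)=0$. Fix $J\ge1$. With $u=-\log z$ and Bernoulli numbers $B_r$, define
$$\mathcal E(z,t)=\frac{\log t}{12}+\mathcal B\Big(\frac ut\Big)+\sum_{r=0}^{J-1}\frac{B_{2r+2}}{(2r+2)(2r)!}\psi^{(2r)}(u)\,t^{2r}.$$
Finally set
$$L_1=\operatorname{Li}_3(z),\qquad \mathcal A_1(t)=e^{\mathcal E(z,t)},$$
$$L_{-1}=\tfrac18\operatorname{Li}_3(z^2),\qquad \mathcal A_{-1}(t)=e^{2\mathcal E(z,2t)+\mathcal E(-z,t)-2\mathcal E(-z,2t)}.$$

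**Theorem 1.** Fix $\delta>0$ and $J\ge1$. As $n\to\infty$, uniformly for $\delta\le|z|\le1$,
$$T_n(z)=\sum_{\xi=\pm1}\ \sum_{\substack{nt^3=2L_\xi\\ |\arg t|\le5\pi/12}}\xi^n\sqrt{\frac{t}{6\pi n}}\;e^{3nt/2}\mathcal A_\xi(t)\left(\sum_{j<J}\frac{d_j(\mathcal A_\xi,t)}{(3nt)^j}+O(n^{-2J/3})\right),$$
and the $d_j$ are uniformly bounded. For $|z|=1$ it suffices to keep the two terms with $t=(2L_\xi/n)^{1/3}$.

Barnes' expansion gives $\mathcal B(x)=\frac1{12}\log x+O(|x|^{-2})$ as $x\to\infty$ with $|\arg x|\le\pi-\varepsilon$. Hence
$$\mathcal E(z,t)=\tfrac1{12}\log(1-z)+O\big(|t|^2/|1-z|^2\big)\qquad(|1-z|\gg|t|).$$
So formulas (1) and (2) of [BFM, Theorem 1.1] hold at every point of their arcs, with relative error $O(n^{-2/3})$. Within $O(n^{-1/3})$ of $\pm1$ the Barnes factors are needed.

At $z=-1$ we have $\mathcal A_{-1}(t)=t^{-1/12}e^{-\zeta'(-1)}(1+O(t^2))$, and so
$$T_n(-1)=(-1)^n\frac{e^{-\zeta'(-1)}\zeta(3)^{5/36}}{2^{7/9}\sqrt{3\pi}\,n^{23/36}}\exp\Big(\frac{3\zeta(3)^{1/3}n^{2/3}}{2^{5/3}}\Big)\big(1+O(n^{-2/3})\big).$$
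This corrects the factor $2^{3/4}$ in formula (3) of the arXiv version of [BFM].

Let $M_n(z)=\sqrt{t/(6\pi n)}\,e^{3nt/2}\mathcal A_1(t)$, with $t=(2\operatorname{Li}_3(z)/n)^{1/3}$ and $J=1$.

**Theorem 2.** Let $b=b(n)\ge2$ and $\omega=e(1/b)$.

(a) We have $pp(a,b,n)\sim pp(n)/b$ uniformly in $a$ if and only if $b=o(n^{1/3}\sqrt{\log n})$.

(b) If $3\le b=o(n^{1/3}\sqrt{\log n})$, then uniformly in $a\not\equiv a'\pmod b$,
$$pp(a,b,n)-pp(a',b,n)=|W|\big(\cos(\arg W)+o(1)\big),\qquad W=\tfrac2b(\omega^{-a}-\omega^{-a'})M_n(\omega).$$

The necessity in (a) can also be deduced from [KM].

### 1.2 General products

Let $a_m$ be real and $g(q)=\sum_{m\ge1}a_mq^m$. Define the major arcs
$$\mathfrak M(K,\rho)=\{\xi e^{-\rho-iy}:\ \xi\text{ a root of unity of order}\le K,\ |y|\le K\rho\}.$$
We assume the following for some $\alpha>0$.

- **(H1)** $\sum_{m\le x}|a_m|\ll x^\alpha$.
- **(H2)** For each $k$ there is $\gamma\in(0,1)$ such that every $D_{r,k}(s)=\sum_{m\equiv r\ (k)}a_mm^{-s}$ continues to $\operatorname{Re}s\ge-\gamma$ with polynomial growth in $\operatorname{Im}s$. Its only singularity there is at most a simple pole at $\alpha$, with residue $R_{r,k}$. No uniformity in $k$ is required.
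- **(H3)** For each $\varepsilon>0$ there is $K$ such that, for all small $\rho>0$, we have $|g(q)|\le\varepsilon\rho^{-\alpha}$ when $|q|=e^{-\rho}$ and $q\notin\mathfrak M(K,\rho)$.

For a complex sequence $w=(w_j)$ with $|w_j|\le2$, put
$$F_w(q)=\exp\sum_{j\ge1}\frac{w_j}{j}g(q^j)=\sum_{n\ge0}C_n(w)q^n.$$
The choice $w_j=z^j$ gives $\prod(1-zq^m)^{-a_m}$. For $\xi^k=1$ define
$$c(\xi)=\Gamma(\alpha)\sum_{r=1}^k\xi^rR_{r,k},\qquad L_\xi=\sum_{j\ge1}\frac{w_j\,c(\xi^j)}{j^{1+\alpha}},\qquad A_\xi(t)=F_w(\xi e^{-t})\,e^{-L_\xi t^{-\alpha}}.$$

A *saddle* is a pair $(\xi,\tau)$ with $\operatorname{Re}\tau>0$ and $\tau^{\alpha+1}=\alpha L_\xi$. Let $\mu=\mu(w)$ be the largest value of $\operatorname{Re}\tau$, with $\mu=0$ if there are no saddles. Call a saddle *dominant* if $\operatorname{Re}\tau=\mu$. We show in §2 that only finitely many saddles have $\operatorname{Re}\tau\ge\delta>0$. Write
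$$N=n^{1/(\alpha+1)},\qquad \beta=1+1/\alpha,\qquad t=\tau/N .$$

**Theorem 3.** Assume (H1)–(H3).

(a) Fix $\delta>0$ and $J\ge1$. Suppose $\mu(w)\ge2\delta$. Let $S$ be any set of saddles containing all those with $\operatorname{Re}\tau\ge\mu-\delta$ and none with $\operatorname{Re}\tau<\delta$. Then, uniformly in $w$ and $S$,
$$C_n(w)=\sum_{(\xi,\tau)\in S}\xi^{-n}\sqrt{\frac{t}{2\pi(\alpha+1)n}}\;e^{\beta nt}A_\xi(t)\left(\sum_{j<J}\frac{d_j(A_\xi,t)}{((\alpha+1)nt)^j}+O(N^{-\alpha J})\right),\tag{1}$$
and the $d_j$ are uniformly bounded. If instead $\mu(w)=0$, then $|C_n(w)|\le e^{o(N^\alpha)}$.

(b) Let $w_j=z^j$ with $|z|\le1$ fixed, and let $\xi$ have order $k$. As $t\to0$ in a sector,
$$A_\xi(t)=\big(1+O(|t|^\gamma)\big)\prod_{\substack{1\le r\le k\\ z\xi^r\ne1}}(1-z\xi^r)^{-D_{r,k}(0)}\prod_{\substack{1\le r\le k\\ z\xi^r=1}}t^{-D_{r,k}(0)}e^{D_{r,k}'(0)}.$$
If $\mu>0$, then $|C_n(w)|$ has the order of the largest term of (1) for a set of $n$ of positive lower density.

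For $w_j=z^j$ with $z\ne0$, the condition $\mu>0$ is automatic when $\alpha>1$ and $c(1)\ne0$, because $L_1\neq0$ by (7) below. For $\alpha\le1$ it has to be checked.

The choice $w_j=1-z^j$ with $z\ne1$ covers the plane overpartition and cylindric products of [BFM]. There $g$ is rational, the hypotheses hold as in §4, and $\operatorname{Re}L_1>0$.

**Theorem 4.** Let $\ell\ge1$ and $\sum_n Q^{(\ell)}_n(z)q^n=\prod_{m\ge1}(1-zq^{m^\ell})^{-1}$. Then (H1)–(H3) hold with $\alpha=1/\ell$, and $\mu>0$ for all $0<|z|\le1$. So (1) holds uniformly on every annulus $0<\delta_0\le|z|\le1$.

Explicitly, for $\xi$ of order $k$ put
$$t_\xi=\Big(\frac{\Gamma(1+1/\ell)}{\ell kn}\sum_{r=1}^k\operatorname{Li}_{1+1/\ell}(z\xi^{r^\ell})\Big)^{\ell/(\ell+1)},$$
$$\Omega_{\xi,r}=\begin{cases}(1-z\xi^{r^\ell})^{r/k-1/2},& z\xi^{r^\ell}\ne1,\\[2pt] (k^\ell t_\xi)^{r/k-1/2}\big(\Gamma(r/k)/\sqrt{2\pi}\big)^{\ell},& z\xi^{r^\ell}=1.\end{cases}$$
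For fixed $z$ and some $\kappa>0$, summing over the finitely many $\xi$ that maximize $\operatorname{Re}t_\xi$,
$$Q_n^{(\ell)}(z)=\sum_\xi\xi^{-n}\sqrt{\frac{\ell\, t_\xi}{2\pi(\ell+1)n}}\;e^{(\ell+1)nt_\xi}\Big(\prod_{r=1}^k\Omega_{\xi,r}\Big)\big(1+O(n^{-\kappa})\big).$$

The papers [BP, P, BFG, BFM] use a Farey dissection of growing order, whose error terms depend on $z$. We instead truncate the sum over $j$ in $\log F_w$. This leaves a bounded number of arcs and uses nothing about $w$ except boundedness.

## 2. Three lemmas

By (H1) and partial summation, there is $C$ with
$$\sum_m|a_m|e^{-m\rho}\le C\rho^{-\alpha}\qquad\text{for all }\rho>0.\tag{2}$$
Fix $k$. Put $g_r(t)=\sum_{m\equiv r\ (k)}a_me^{-mt}$ and $h_r(t)=g_r(t)-\Gamma(\alpha)R_{r,k}t^{-\alpha}$. In the Mellin integral $g_r(t)=\frac1{2\pi i}\int\Gamma(s)D_{r,k}(s)t^{-s}ds$, move the line to $\operatorname{Re}s=-\gamma$. This gives
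$$h_r(t)=D_{r,k}(0)+O(|t|^\gamma)$$
in every sector. Using (2) for large $t$, and Cauchy's estimate in a larger sector, we get
$$h_r(t)\ll\min(1,|t|^{-\alpha}),\qquad t\,h_r'(t)\ll\min(|t|^\gamma,|t|^{-\alpha})\tag{3}$$
in every sector.

It follows that $c(\xi)=\lim_{\rho\to0}\rho^\alpha g(\xi e^{-\rho})$. So $c(\xi)$ does not depend on $k$, and $|c(\xi)|\le C$. If $\xi$ has order $>K$, then $\xi e^{-\rho}\notin\mathfrak M(K,\rho)$ for small $\rho$. Hence (H3) gives $c(\xi)\to0$ as the order of $\xi$ tends to infinity. By dominated convergence,
$$\sup_w|L_\xi|\to0\quad\text{as the order of }\xi\text{ tends to infinity}.\tag{4}$$
Thus the saddles with $\operatorname{Re}\tau\ge\delta$ are bounded in number. They involve a fixed finite set of $\xi$, and $\tau$ lies in a fixed compact subset of the right half-plane.

Give the set of sequences $w$ the product topology. It is compact and metrizable, and each $L_\xi$ is continuous on it. We have
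$$\mu(w)=\max\Big(0,\ \sup_\xi\operatorname{Re}\,(\alpha L_\xi)^{1/(\alpha+1)}\Big).$$
The real part of a principal power is continuous across the negative axis. So $\mu$ is continuous, by (4).

**Lemma 5.** Fix $\xi$ and a sector. Then $A_\xi=e^{E_\xi}$, where $E_\xi$ is holomorphic and, uniformly in $w$ and in $|t|\le\frac12$,
$$E_\xi(t)\ll\log(1/|t|),\qquad tE_\xi'(t)\ll1 .$$

*Proof.* If $\xi$ has order $k$, the definitions give
$$E_\xi(t)=\sum_{r=1}^k\sum_{j\ge1}\frac{w_j\xi^{jr}}{j}\,h_r(jt).\tag{5}$$
Split the sum at $j=1/|t|$ and apply (3). ∎

**Lemma 6.** For each $\varepsilon>0$ there is $K$ such that, for all small $\rho$ and all $w$, we have $|F_w(q)|\le\exp(\varepsilon\rho^{-\alpha})$ when $|q|=e^{-\rho}$ and $q\notin\mathfrak M(K,\rho)$.

*Proof.* By (2), the terms $j>J_0$ contribute at most $2C\rho^{-\alpha}\sum_{j>J_0}j^{-1-\alpha}$ to $|\log F_w|$. Choose $J_0$ so that this is at most $\frac\varepsilon2\rho^{-\alpha}$. Let $K_0$ be given by (H3) for $\varepsilon'=\varepsilon/(4\zeta(1+\alpha))$, and put $K=J_0K_0$.

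Suppose that $j\le J_0$ and $q^j=\xi' e^{-j\rho-iy}\in\mathfrak M(K_0,j\rho)$. Then $q=\xi e^{-\rho-iy/j}$ with $\xi^j=\xi'$, so $q\in\mathfrak M(K,\rho)$.

For $q\notin\mathfrak M(K,\rho)$ we therefore have $|g(q^j)|\le\varepsilon'(j\rho)^{-\alpha}$ for all $j\le J_0$. These terms also contribute at most $\frac\varepsilon2\rho^{-\alpha}$. ∎

The next lemma is a form of an inequality in [P].

**Lemma 7.** Let $x>0$ and $x\ge\mu(w)$, and put $f_\xi(s)=L_\xi s^{-\alpha}+s$. On the line $\operatorname{Re}s=x$ we have $\operatorname{Re}f_\xi(s)\le\beta x$, with equality only if $(\xi,s)$ is a saddle.

*Proof.* The function $\operatorname{Re}(L_\xi s^{-\alpha})$ tends to $0$ at both ends of the line. Suppose it is $\ge x/\alpha$ somewhere, and let $s$ be any point where it is maximal.

Its derivative along the line vanishes at $s$, so $\lambda=\alpha L_\xi s^{-\alpha-1}$ is real. The maximum equals $\lambda x/\alpha$, so $\lambda\ge1$. Now $(\xi,\lambda^{1/(\alpha+1)}s)$ is a saddle, so $\lambda^{1/(\alpha+1)}x\le\mu\le x$. Hence $\lambda=1$, which proves both claims. ∎

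## 3. Proof of Theorem 3

### Part (a)

By compactness, it suffices to prove (1) uniformly in some neighbourhood $U$ of a given $w^0$ with $x:=\mu(w^0)\ge2\delta$. We shrink $U$ finitely many times below.

**Step 1: minor arcs.** Apply Cauchy's formula on $|q|=e^{-x/N}$, and use Lemma 6 with $\varepsilon=x^{\alpha+1}/(2\alpha)$. Enlarge $K$ so that every dominant saddle $(\xi,\tau^0)$ of $w^0$ has $\xi$ of order $\le K$ and $|\operatorname{Im}\tau^0|<Kx$. For large $n$ the major arcs are disjoint. Substituting $q=\xi e^{-s/N}$ on them gives
$$C_n(w)=\sum_{\operatorname{ord}\xi\le K}\frac{\xi^{-n}}{2\pi iN}\int_{x-iKx}^{x+iKx}e^{N^\alpha f_\xi(s)}A_\xi(s/N)\,ds+O\big(e^{(\beta x-x/(2\alpha))N^\alpha}\big).\tag{6}$$

**Step 2: localization.** Around each dominant saddle of $w^0$ take the segment from $\tau^0-ir$ to $\tau^0+ir$, with $r>0$ small and fixed. By Lemma 7, for $w=w^0$ the function $\operatorname{Re}f_\xi$ is bounded by a constant less than $\beta x$ on the rest of the contours.

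By continuity and Lemma 5, there is $\eta>0$ such that for $w\in U$ everything in (6) except these segments is $O(e^{(\beta\mu(w)-\eta)N^\alpha})$.

**Step 3: one segment.** For $w\in U$ there is a unique saddle $(\xi,\tau)$ near $(\xi,\tau^0)$, and it depends continuously on $w$. Put $s=\tau(1+v)$, so that $f_\xi(s)=\tau(\beta+\phi(v))$. Define $y=v+O(v^2)$ by $\phi(v)=\frac{\alpha+1}2y^2$.

Fix a closed disc $\Delta$ about $y=0$ on which the inverse $v(y)$ is holomorphic and $\operatorname{Re}(\tau^0(1+v(y)))>0$. With $t=\tau/N$ and $\Lambda=(\alpha+1)nt$, the segment contributes
$$\xi^{-n}\,t\,e^{\beta nt}A_\xi(t)\cdot\frac1{2\pi i}\int e^{\Lambda y^2/2}H(y)\,dy,\qquad H(y)=\frac{A_\xi(t(1+v(y)))}{A_\xi(t)}\,v'(y).$$
The bound $tE_\xi'(t)\ll1$ shows that $H$ is bounded on $\Delta$, uniformly in $n$ and $w\in U$.

For $w=w^0$ and $r$ small, the path lies in the interior of $\Delta$ and has endpoints $y_\pm=\pm ir/\tau^0+O(r^2)$. Since $|\arg\tau^0|<\pi/2$, the point $y_\pm$ lies in the component of $\{\operatorname{Re}(\tau y^2)<0\}$ containing $\pm i\tau^{-1/2}$. These conditions are open, so they hold uniformly on $U$.

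Deform the path into a segment of the line $i\tau^{-1/2}\mathbb R$ through $0$, joined to $y_\pm$ by circular arcs inside these two components. The arcs contribute $O(e^{-cN^\alpha})$ for some $c>0$. On the segment, expand $H$ with remainder $O(|y|^{2J})$ and evaluate the Gaussian moments:
$$\frac1{2\pi i}\int e^{\Lambda y^2/2}H(y)\,dy=\frac1{\sqrt{2\pi\Lambda}}\Big(\sum_{j<J}\frac{(-1)^j(2j-1)!!\,[y^{2j}]H}{\Lambda^j}+O(|\Lambda|^{-J})\Big).$$
Changing variables in the residue gives
$$[y^{2j}]H=[v^{2j}]\,\frac{A_\xi(t(1+v))}{A_\xi(t)}\Big(\frac vy\Big)^{2j+1}.$$
So the segment contributes exactly the term of (1) indexed by $(\xi,\tau)$.

**Step 4: the set $S$.** For small $U$, the saddles of Step 3 have $\operatorname{Re}\tau\ge\mu(w)-\delta$, so they lie in $S$.

For small $U$, all other saddles satisfy $\operatorname{Re}\tau\le\mu(w)-\eta'$ for some $\eta'>0$. Otherwise there would be $w^i\to w^0$ and other saddles of $w^i$ with real parts tending to $x$. By (4), a subsequence would converge to a dominant saddle of $w^0$. This contradicts the uniqueness in Step 3.

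By Lemma 5 and Cauchy's estimates, each term of (1) has bounded $d_j$ and has modulus $\exp(\beta N^\alpha\operatorname{Re}\tau+O(\log N))$. Hence the error term attached to a dominant saddle of $w$ absorbs both the remaining terms of $S$ and the error from Step 2. This proves (1).

If $\mu(w)=0$, then (6) and Lemma 7 apply with every $x>0$. They give $|C_n(w)|\le N^{O_x(1)}e^{\beta xN^\alpha}$, as required.

### Part (b)

Consider the inner sum in (5), with $Z=z\xi^r$.

If $Z\ne1$, then $\sigma_j=\sum_{i\ge j}Z^i/i\ll_Z1/j$. By (3), $h_r(jt)-h_r((j-1)t)\ll j^{\gamma-1}|t|^\gamma$ for $j\ge2$. Since $\gamma<1$, partial summation gives
$$\sum_j\frac{Z^j}{j}h_r(jt)=\sigma_1h_r(t)+O(|t|^\gamma)=-D_{r,k}(0)\log(1-Z)+O(|t|^\gamma).$$

If $Z=1$, we follow Meinardus and move the line to $\operatorname{Re}s=-\gamma$ in
$$\sum_j\frac{g_r(jt)}j=\frac1{2\pi i}\int\Gamma(s)\zeta(s+1)D_{r,k}(s)t^{-s}\,ds.$$
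Since $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$ at $0$, this gives
$$\sum_j\frac{h_r(jt)}j=D_{r,k}'(0)-D_{r,k}(0)\log t+O(|t|^\gamma).$$
The formula for $A_\xi$ follows.

Now let $\mu>0$. Each dominant term of (1) is asymptotic to a nonzero constant times $n^\lambda\xi^{-n}e^{\beta\tau N^\alpha}$, with $\lambda$ real. Let $\lambda_*$ be the largest such exponent. Then
$$n^{-\lambda_*}e^{-\beta\mu N^\alpha}C_n(w)=Y(n)+o(1),$$
where $Y$ is a nontrivial finite linear combination of the sequences $\xi^{-n}e^{i\beta N^\alpha\operatorname{Im}\tau}$.

The cross terms in $|Y(n)|^2$ have mean zero. This follows by partial summation when the two roots $\xi$ differ, and by comparison with an integral when they agree. So the bounded sequence $|Y(n)|^2$ has a positive mean. It is therefore bounded away from $0$ on a set of positive lower density. ∎

## 4. Proof of Theorem 1

For $s>1$ and $|z|\le1$,
$$\operatorname{Li}_s(z)=\int_0^1\frac{z}{1-zx}\,\frac{(\log1/x)^{s-1}}{\Gamma(s)}\,dx,$$
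and the weight has total mass $1$. Since $\operatorname{Re}\frac1{1-zx}\ge\frac12$ and $\operatorname{Im}\frac z{1-zx}=\frac{\operatorname{Im}z}{|1-zx|^2}$, we obtain
$$|\operatorname{Li}_s(z)|\ge|z|/2,\qquad\text{and}\qquad \operatorname{Li}_s(z)<0\ \text{ only if }z<0.\tag{7}$$

**The hypotheses.** Take $a_m=m$, $\alpha=2$ and $w_j=z^j$. Then (H1) is clear. Hypothesis (H2) holds because $D_{r,k}(s)=k^{1-s}\zeta(s-1,r/k)$ for $1\le r\le k$. Hypothesis (H3) holds because $g(q)=q/(1-q)^2$. We have $c(1)=1$ and $c(\xi)=0$ otherwise. Hence $L_\xi=\operatorname{Li}_3(z^k)/k^3$ for $\xi$ of order $k$.

**The saddles.** A principal cube root has argument at most $\pi/3$ in absolute value. So (7) gives $\mu\ge\frac12|z|^{1/3}$. A saddle with $k\ge3$ has
$$|\tau|\le\tfrac13(2\zeta(3)|z|)^{1/3}<0.45\,|z|^{1/3}.$$
A saddle with $|\arg\tau|>5\pi/12$ has $\operatorname{Re}\tau\le2\cos(5\pi/12)\,\mu<0.52\,\mu$. The saddles listed in Theorem 1 have $\operatorname{Re}\tau\gg|z|^{2/3}$. They therefore form an admissible set $S$ in Theorem 3, with a smaller $\delta$.

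Now let $|z|=1$, and suppose a saddle with $|\arg\tau|\ge\pi/3$ is dominant. Then $|\arg\tau|=\pi/3$ and $L_\xi<0$. By (7) there are two cases.

- If $(\xi,z)=(1,-1)$, then $\operatorname{Re}\tau=\frac12(\frac32\zeta(3))^{1/3}$. This is less than the value $\frac12(2\zeta(3))^{1/3}$ attained at $\xi=-1$.
- If $(\xi,z)=(-1,\pm i)$, then $\operatorname{Re}\tau=\frac14(\frac32\zeta(3))^{1/3}<\frac12\le\mu$.

Both cases contradict dominance. By compactness, the two principal saddles form an admissible set on the whole circle.

**The amplitudes.** Put $E(z,t)=\log P(z,e^{-t})-\operatorname{Li}_3(z)t^{-2}$, with the logarithm given by its series.

**Lemma 8.** Uniformly for $\delta\le|z|\le1$, as $t\to0$ in a sector, $E(z,t)=\mathcal E(z,t)+O(|t|^{2J})$.

*Proof.* We have $E=\sum_jz^jh(jt)/j$, where
$$h(x)=\frac1{4\sinh^2(x/2)}-\frac1{x^2}=-2\int_0^\infty\frac{y\cos xy}{e^{2\pi y}-1}\,dy\qquad(x>0).$$
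This is the derivative of Legendre's formula $\int_0^\infty\frac{\sin xy}{e^{2\pi y}-1}dy=\frac14\coth\frac x2-\frac1{2x}$. Summing over $j$ and rescaling gives
$$E(z,t)=\frac1{t^2}\int_0^\infty\frac{y\,\big[\log(1-e^{-u+iy})+\log(1-e^{-u-iy})\big]}{e^{2\pi y/t}-1}\,dy\tag{8}$$
for $t>0$ and $|z|<1$. It extends to $|z|=1$ by dominated convergence, since the singularities are logarithmic. It extends to $\operatorname{Re}t>0$ by analytic continuation. For $z=1$, this approach goes back to [W].

Let $I(u,t)$ be the right side of (8) with the bracket replaced by $\log(u-iy)+\log(u+iy)$. We use the classical identity
$$\int_0^\infty\frac{y\log(x^2+y^2)}{e^{2\pi y}-1}\,dy=\mathcal B(x)\qquad(x>0).$$
Both sides tend to $\zeta'(-1)$ as $x\to0$. Both have derivative $x\log x-\frac12-x\,\Gamma'(x)/\Gamma(x)$, by Binet's formula and the standard formula for $G'/G$. It follows that
$$I(u,t)=\tfrac1{12}\log t+\mathcal B(u/t)$$
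for $u,t>0$. By continuation and continuity this holds for $\operatorname{Re}u\ge0$ and $\operatorname{Re}t>0$.

Now consider $E-I$. In a sector, $|e^{2\pi y/t}-1|\ge e^{cy/|t|}-1$ for some $c>0$. So the range $y\ge1$ contributes an exponentially small amount, uniformly in $u$.

For $0\le y\le1$, the points $u\pm iy$ stay in a compact subset of the strip $|\operatorname{Im}u|<2\pi$. There the difference of the two brackets is
$$\psi(u-iy)+\psi(u+iy)=2\sum_{r<J}\frac{(-1)^r\psi^{(2r)}(u)}{(2r)!}y^{2r}+O(y^{2J}).$$
The remainder contributes $O(|t|^{2J})$. In the other terms, extend the integral to infinity at exponentially small cost and use
$$\frac1{t^2}\int_0^\infty\frac{y^{2r+1}\,dy}{e^{2\pi y/t}-1}=\frac{(-1)^rB_{2r+2}}{4(r+1)}\,t^{2r}.$$
This gives the lemma. ∎

Separating even and odd $m$ gives
$$P(z,-q)=\frac{P(z,q^2)^2\,P(-z,q)}{P(-z,q^2)^2}.$$
Also $\operatorname{Li}_3(z)+\operatorname{Li}_3(-z)=\frac14\operatorname{Li}_3(z^2)$. So Lemma 8 gives $A_\xi(t)=\mathcal A_\xi(t)(1+O(|t|^{2J}))$ for $\xi=\pm1$, in every sector.

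By Cauchy's estimates, replacing $A_\xi$ by $\mathcal A_\xi$ changes each $d_j$ by $O(|t|^{2J})$. At the saddles $|t|^{2J}\asymp n^{-2J/3}$. Theorem 1 now follows from (1). ∎

## 5. Proof of Theorem 2

Put $t_0=(2\zeta(3)/n)^{1/3}$. On the unit circle we have $|L_{-1}|\le\zeta(3)/8$, and $|L_1|<\zeta(3)$ unless $z=1$. So for each fixed $\theta_0>0$, Theorem 1 gives $c>0$ with
$$|T_n(e^{i\theta})|\ll pp(n)\,e^{-cn^{2/3}}\qquad(\theta_0\le\theta\le\pi).\tag{9}$$

For $0\le\theta\le\theta_0$ with $\theta_0$ small, it gives $T_n(e^{i\theta})\sim M_n(e^{i\theta})$ uniformly. We have
$$\operatorname{Li}_3(e^{i\theta})=\zeta(3)+i\zeta(2)\theta+\tfrac12\theta^2\log\theta+O(\theta^2),\qquad nt_0=2\zeta(3)t_0^{-2}.$$
So the principal saddle $t$ at $\xi=1$ satisfies
$$\operatorname{Re}\tfrac32n(t-t_0)=-V(\theta)+O(\theta^2/t_0^2),\qquad V(\theta):=\frac{\theta^2\log(1/\theta)}{2t_0^2}.$$
Moreover $\mathcal B(-i\theta/t)\ll\log(2+\theta/t_0)$. The other factors of $M_n(e^{i\theta})/M_n(1)$ have modulus $\asymp1$. Fixing $\theta_0<1/e$ small enough, we obtain
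$$e^{-1.1V(\theta)}\ll\frac{|T_n(e^{i\theta})|}{pp(n)}\ll e^{-0.9V(\theta)}\qquad(0<\theta\le\theta_0).\tag{10}$$

By passing to subsequences, we may assume that $b$ is constant or that $b\to\infty$. For $b=2$, part (a) follows from (9). Suppose $3\le b=o(n^{1/3}\sqrt{\log n})$. We claim that
$$T_n(\omega)\sim M_n(\omega)=o(pp(n)),\qquad\sum_{2\le\nu\le b/2}\nu\,|T_n(\omega^\nu)|=o(|T_n(\omega)|).\tag{11}$$

*Constant $b$.* The function $\operatorname{Re}\operatorname{Li}_3(e^{i\theta})^{1/3}$ is strictly decreasing on $[0,\pi]$. At $2\pi/3$ it equals $0.7304\ldots$, which exceeds $\frac12\zeta(3)^{1/3}$. For these facts see [BFM, §3], where the monotonicity is credited to Boyer and Parry. So (11) follows from Theorem 1.

*The case $b\to\infty$.* Put $V_1=V(2\pi/b)\asymp n^{2/3}b^{-2}\log b$. Then $V_1\to\infty$ and $V_1=o(n^{2/3})$. Since $\theta\log(1/\theta)$ increases on $(0,\theta_0]$, we have $V(\nu\theta)\ge\nu V(\theta)$ whenever $\nu\theta\le\theta_0$. By (9) and (10), the sum in (11) is
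$$\ll pp(n)\big(e^{-1.8V_1}+b^2e^{-cn^{2/3}}\big)=o\big(pp(n)e^{-1.1V_1}\big).$$
Together with (10), this proves (11).

By orthogonality,
$$b\,pp(a,b,n)=\sum_{\nu\bmod b}\omega^{-a\nu}T_n(\omega^\nu),$$
and the terms $\nu$ and $-\nu$ are conjugate. So (11) gives the sufficiency in (a). It also gives (b), because $|\omega^{-a\nu}-\omega^{-a'\nu}|\le\nu|\omega^{-a}-\omega^{-a'}|$.

Conversely, uniform equidistribution implies
$$T_n(\omega)=\sum_{a\bmod b}\omega^a\big(pp(a,b,n)-pp(n)/b\big)=o(pp(n)).$$
If $b\gg n^{1/3}\sqrt{\log n}$ along a subsequence, then $V(2\pi/b)=O(1)$ there. This contradicts the lower bound in (10). ∎

## 6. Proof of Theorem 4

Let $a_m$ be the indicator of the $\ell$-th powers, and let $\alpha=1/\ell$. Then (H1) is clear.

**(H2) and the constants.** For $1\le r\le k$,
$$\sum_{m\equiv r\ (k)}(m^\ell)^{-s}=k^{-\ell s}\zeta(\ell s,r/k).$$
The series $D_{r',k}$ is the sum of these over all $r$ with $r^\ell\equiv r' \pmod k$, so (H2) holds. The displayed function has residue $1/(k\ell)$ at $\alpha$. Its value at $0$ is $\frac12-\frac rk$. By Lerch's formula, its derivative at $0$ is
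$$\ell\Big(\frac rk-\frac12\Big)\log k+\ell\log\frac{\Gamma(r/k)}{\sqrt{2\pi}}.$$
Hence $c(\xi)=\Gamma(1+\alpha)\,k^{-1}\sum_{r=1}^k\xi^{r^\ell}$, and Theorem 3(b) gives the stated $t_\xi$ and $\Omega_{\xi,r}$.

**(H3).** Put $S(X)=\sum_{m\le X}e(\theta m^\ell)$. We use Weyl's theorem in the following form [GT, Proposition 4.3]. For each $\varepsilon\in(0,1)$ there is $K$ such that $|S(X)|>\varepsilon X$ implies $\|k\theta\|\le KX^{-\ell}$ for some $1\le k\le K$. Here $\|\cdot\|$ is the distance to the nearest integer.

For $q=e^{-\rho}e(\theta)$ we have
$$g(q)=\int_0^\infty S\big((y/\rho)^{\alpha}\big)e^{-y}\,dy.$$
The range $y\le\varepsilon$ trivially contributes at most $\varepsilon\rho^{-\alpha}$. If $q\notin\mathfrak M(2\pi K/\varepsilon,\rho)$, then $|S((y/\rho)^\alpha)|\le\varepsilon(y/\rho)^\alpha$ for all $y>\varepsilon$. Hence $|g(q)|\le2\varepsilon\rho^{-\alpha}$.

**Positivity of $\mu$.** Suppose $\mu=0$ for some $0<|z|\le1$. If $\ell=1$, then $L_1=\operatorname{Li}_2(z)$ and $L_{-1}=\frac14\operatorname{Li}_2(z^2)$ are both negative. This contradicts (7).

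Let $\ell\ge2$. Every nonzero $L_\xi$ then has $|\arg L_\xi|\ge(1+\alpha)\pi/2$. So
$$\sin(\pi\alpha/2)\,|L_\xi|\le-\operatorname{Re}L_\xi\qquad\text{for all }\xi.\tag{12}$$
Choose $J_0$ with $2\sum_{j>J_0}j^{-1-\alpha}\le|z|/4$. Infinitely many primes $p$ split completely in $\mathbb Q(e(1/\ell),2^{1/\ell},\dots,J_0^{1/\ell})$. For every large such $p$ there is a character $\chi$ modulo $p$ of order $\ell$, and $\chi(j)=1$ for all $j\le J_0$.

Let $\mathfrak g$ be its Gauss sum, so $|\mathfrak g|=\sqrt p$. Put
$$\lambda_h=\frac{L_{e(h/p)}}{\Gamma(1+\alpha)}=\frac1p\sum_{j\ge1}\frac{z^j}{j^{1+\alpha}}\sum_{r\bmod p}e(hjr^\ell/p).$$
Summing over $h$ first, we find
$$\frac1{p-1}\sum_{h=1}^{p-1}\lambda_h=\frac{\operatorname{Li}_{1+\alpha}(z^p)}{p^{1+\alpha}},\qquad\frac1{p-1}\sum_{h=1}^{p-1}\chi(h)\lambda_h=\frac{\mathfrak g}p\sum_{j\ge1}\frac{\overline{\chi}(j)z^j}{j^{1+\alpha}}.$$
By (7) and the choice of $J_0$, the last series has modulus at least $|z|/4$. So the mean of $|\lambda_h|$ is at least $|z|/(4\sqrt p)$. By (12) and the first identity, the same mean is $O(p^{-1-\alpha})$. This is a contradiction for large $p$.

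Thus $\mu>0$. By continuity, $\mu$ is bounded away from $0$ on each closed annulus. ∎

**Example.** Let $\ell=2$ and $z=\omega=e(1/3)$. The only dominant root is $\xi=\bar\omega$, so
$$Q_n^{(2)}(\omega)\sim\omega^n\,\frac{\sqrt{1-\omega}}3\sqrt{\frac t{3\pi n}}\;e^{3nt},\qquad t=\Big(\frac{\sqrt\pi\,(2\zeta(3/2)+\operatorname{Li}_{3/2}(\omega))}{12n}\Big)^{2/3}.$$

To check dominance, put $L^*=\Gamma(3/2)\zeta(3/2)$. The normalized quadratic Gauss sum of order $k$ has modulus $s(k)$, where $s(k)=k^{-1/2}$ for odd $k$, $s(k)=0$ for $k\equiv2\pmod4$, and $s(k)=(2/k)^{1/2}$ for $4\mid k$. This function is multiplicative. Hence $|L_\xi|\le L^*\prod_{p^i\|k}\Theta(p^i)$, where $\Theta(1)=1$ and
$$\Theta(p^i)=(1-p^{-3/2})s(p^i)+p^{-3/2}\Theta(p^{i-1}).$$
We have $\Theta\le1$, $\Theta(2)<0.36$, $\Theta(4)<0.583$, $\Theta(9)<0.4$, and $\Theta(p)<0.54$ for $p\ge5$. The recursion then gives $|L_\xi|<0.583L^*$ for $k\notin\{1,3\}$. The same bound holds for $\xi=1$ and $\xi=\omega$, since the integral in §4 gives $|\operatorname{Li}_{3/2}(\omega)|\le1$.

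On the other hand, $\operatorname{Re}L_{\bar\omega}=(\frac12+\frac1{6\sqrt3})L^*>0.596L^*$. Finally, $\operatorname{Re}(L^{2/3})\ge(\operatorname{Re}L)^{2/3}$ when $\operatorname{Re}L>0$, by concavity of $\log\cos$. So $\bar\omega$ alone is dominant.
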